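\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate,array}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\un}{^{\textup{un}}}
\newcommand{\tst}[1]{\tau_{\textup{St},#1}}
\newcommand{\tps}[2]{\tau_{\textup{ps},#1}(#2)}
\newcommand{\tsc}[2]{\tau_{\textup{sc},#1}(#2)}
\newcommand{\tex}[1]{\tau_{\textup{ex},2,#1}}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\codim}{codim}

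\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}

\begin{document}

\title{Inertial types of elliptic curves over $\Q_p$, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Demb\'el\'e, Freitas and Voight, of the inertial Weil--Deligne types of elliptic curves over $\Q_p$. It uses no computer and no tables of local fields.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

An elliptic curve $E$ over $\Q_p$ has a two-dimensional Weil--Deligne representation $(\rho_E,N)$. Restricting $\rho_E$ to inertia, and keeping $N$, gives the \defi{inertial type} $\tau_E$. This invariant refines the conductor. It serves as a local condition in the proof of modularity \cite{CDT,BCDT}, and it separates Frey curves from newforms in Diophantine problems \cite{FNS}.

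Demb\'el\'e--Freitas--Voight \cite{DFV} determined which types occur. For $p=2,3$ their proof runs through the possible conductors. It relies on tables of unit groups computed with \textsf{Magma}, and on the list of octahedral extensions of $\Q_2$ of Bayer--Rio \cite{BR}. Our aim is a proof in which every calculation fits on the page.

\subsection{Main result}

If $E$ has potentially good reduction, its \defi{semistability defect} $e$ is the degree of the least extension of $\Q_p\un$ over which the reduction is good. We write $N_E$ for the conductor of $E$. The names of the types are those of \cite{DFV} and are defined in section~\ref{S:notation}.

\begin{maintheorem}
Let $E$ be an elliptic curve over $\Q_p$. Then the reduction type of $E$, the numbers $e$ and $v_p(N_E)$, and the type $\tau_E$ are as in one of the rows of Table~\textup{\ref{T:main}}. The types in the table are pairwise inequivalent, and each is the type of an elliptic curve over $\Q_p$.
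\end{maintheorem}

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c|c|l}
Reduction & $p$ & $e$ & $v_p(N_E)$ & $\tau_E$\\ \hline\hline
good & any & $1$ & $0$ & trivial\\ \hline
multiplicative & any & & $1$ & $\tst{p}$\\ \hline
additive, potentially & $\ge3$ & & $2$ & $\tst{p}\otimes\eps_p$\\ \cline{2-5}
multiplicative & $2$ & & $4$ & $\tst{2}\otimes\eps_{-4}$\\
 & & & $6$ & $\tst{2}\otimes\eps_{\pm8}$\\ \hline
additive, potentially & $\ge5$ & $2$ & $2$ & $\eps_p$\\
good & & $3,4,6$ & $2$ & $\tps{p}{1,1,e}$ if $e\mid p-1$\\
 & & $3,4,6$ & $2$ & $\tsc{p}{u,1,e}$ if $e\mid p+1$\\ \cline{2-5}
 & $3$ & $2$ & $2$ & $\eps_3$\\
 & & $3$ & $4$ & $\tps{3}{1,2,3}$, \ $\tsc{3}{-1,2,3}$\\
 & & $4$ & $2$ & $\tsc{3}{-1,1,4}$\\
 & & $6$ & $4$ & $\tps{3}{1,2,3}\otimes\eps_3$, \ $\tsc{3}{-1,2,3}\otimes\eps_3$\\
 & & $12$ & $3$ & $\tsc{3}{\pm3,2,6}$\\
 & & $12$ & $5$ & $\tsc{3}{-3,4,6}_j$ \ ($j=0,1,2$)\\ \cline{2-5}
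 & $2$ & $2$ & $4$ & $\eps_{-4}$\\
 & & $2$ & $6$ & $\eps_{\pm8}$\\
 & & $3$ & $2$ & $\tsc{2}{5,1,3}$\\
 & & $4$ & $8$ & $\tps{2}{1,4,4}\otimes\eps_d$ \ ($d=1,-4$)\\
 & & $4$ & $8$ & $\tsc{2}{5,4,4}\otimes\eps_d$ \ ($d=1,-4$)\\
 & & $6$ & $4$ & $\tsc{2}{5,1,3}\otimes\eps_{-4}$\\
 & & $6$ & $6$ & $\tsc{2}{5,1,3}\otimes\eps_{\pm8}$\\
 & & $8$ & $5$ & $\tsc{2}{d,3,4}$ \ ($d=-4,-20$)\\
 & & $8$ & $6$ & $\tsc{2}{d,3,4}\otimes\eps_8$ \ ($d=-4,-20$)\\
 & & $8$ & $8$ & $\tsc{2}{-4,6,4}\otimes\eps_d$ \ ($d=1,8$)\\
 & & $24$ & $3$ & $\tex{1}$\\
 & & $24$ & $4$ & $\tex{1}\otimes\eps_{-4}$\\
 & & $24$ & $6$ & $\tex{1}\otimes\eps_{\pm8}$\\
 & & $24$ & $7$ & $\tex{2}\otimes\eps_d$ \ ($d=1,-4,\pm8$)
\end{tabular}
\medskip
\caption{The types over $\Q_p$. Those labelled St are special, those labelled ps and the $\eps_d$ are principal series, those labelled sc are nonexceptional supercuspidal, and those labelled ex are exceptional supercuspidal.}
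\label{T:main}
\end{table}

This is Table~1 of the arXiv version of \cite{DFV}, with two misprints corrected. That table has $\tsc{p}{u,2,e}$, although the character has conductor exponent $1$. It also twists $\tsc{2}{-4,6,4}$ by $\eps_{-4}$, which fixes this type; the body of \cite{DFV} has $\eps_8$, as we do. We do not revisit the material in \cite{DFV} that supplements the theorem, such as database labels for the inertial fields or the characters attached to exceptional types over $\Q_2(\sqrt[3]2)$.

We sort curves by the image of inertia and compute conductors last, so no conductor bound is needed. Three observations shorten the work.
\begin{itemize}
\item All the unit groups that matter are described by one addition law (Lemma~\ref{L:units}).
\item For $e=8$, the inducing character can be read from $E[3]$, and it takes uniformizers to primitive eighth roots of unity. This excludes every type that does not occur.
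\item For $e=24$, the type is determined up to twist by the square class of a \emph{binomial} in $\sqrt[3]2$. Three congruences modulo $4$ show that only two classes are possible (Lemma~\ref{L:binomial}).
\end{itemize}

Several ingredients come from earlier work. The study of inertia through $E[2]$ and $E[3]$ goes back to Serre \cite[\S5.6]{Serre72} and Kraus \cite{Kraus}. Our binomial is, up to a scalar, the quantity $c_4-12\Delta^{1/3}$ that Kraus uses to compute $e$. Dokchitser--Dokchitser \cite{DD} use it to describe $\Q_2(E[3])$ and its subfield with cyclic group of order $8$, and section~\ref{S:setup2} is essentially contained in \cite{Kraus,DD}. Diamond--Kramer \cite{DK} studied torsion representations on inertia by means of the $j$-invariant. The $S_4$-extensions of $\Q_2$ were found by Weil \cite{Weil}. Freitas--Naskr\k{e}cki--Stoll \cite[Theorem~3.1]{FNS} treated nonabelian inertia in conductors $2^5$ and $3^3$.

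The closest later work is that of Castro-Moreno--Florit--Freitas \cite{CFF}, who characterize the types over every finite extension of $\Q_p$. They replace \cite{BR} by base change and descent, and they obtain explicit lists from an algorithm run in \textsf{Magma}. The fact that a type is determined by its kernel, our Lemma~\ref{L:kernel}(a), is one of their theorems.

Our proof depends on none of these results. It uses local class field theory, the finite subgroups of $\SL_2(\C)$, the standard facts in section~\ref{S:facts}, and the first steps of Tate's algorithm for two curves.

\subsection{Outline}

Sections \ref{S:WD} and \ref{S:curves} contain the preliminaries. Section~\ref{S:uniform} handles potentially multiplicative reduction and cyclic inertia for all $p$. Sections \ref{S:three}, \ref{S:two} and \ref{S:exc} handle $e=12$, $8$ and $24$. Curves realizing the types are given along the way.

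\section{Two-dimensional Weil--Deligne representations}\label{S:WD}

\subsection{Types attached to characters}

Let $W\supset I$ be the Weil and inertia groups of $\Q_p$, and $W_K\supset I_K$ those of a finite extension $K$, with integers $\calO_K\supset\fp$. By class field theory we identify characters of $W_K$ with characters of $K^\times$, and their restrictions to $I_K$ with characters of $\calO_K^\times$. We write $a(\cdot)$ for the conductor exponent.

Let $\psi_d$ be the character of $W$ attached to $\Q_p(\sqrt d)$, and put $\eps_d=\psi_d|_I$. For odd $p$ the only nontrivial $\eps_d$ is $\eps_p$, with $a(\eps_p)=1$. For $p=2$ there are three, with $a(\eps_{-4})=2$ and $a(\eps_{\pm8})=3$. The types $\tau\otimes\eps_d$ form the \defi{twist class} of $\tau$.

For a character $\chi$ of $\Z_p^\times$, we define the principal series type $\tau(\Q_p,\chi)=\chi\oplus\chi^{-1}$.

Next let $K=\Q_p(\sqrt m)$ be quadratic, and let $\chi$ be a character of $\calO_K^\times$ with
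\[
\chi|_{\Z_p^\times}=\eps_m,\qquad \chi^2\ne1 .
\]
Then $\chi$ is trivial on norms of units, so its Galois conjugate is $\chi^{-1}\neq\chi$. Hence any extension of $\chi$ to $W_K$ induces an irreducible representation of $W$. Its restriction to $I$ is the nonexceptional supercuspidal type $\tau(K,\chi)$. Explicitly,
\begin{equation}\label{E:cond}
\begin{array}{lll}
\tau(K,\chi)=\chi\oplus\chi^{-1}, & a(\tau(K,\chi))=2a(\chi) & \text{for $K$ unramified},\\[2pt]
\tau(K,\chi)=\Ind_{I_K}^I\chi, & a(\tau(K,\chi))=a(\chi)+a(\eps_m) & \text{for $K$ ramified}.
\end{array}
\end{equation}
The first line also holds for $K=\Q_p$. For fixed $K$, the type $\tau(K,\chi)$ determines and is determined by the pair $\{\chi,\chi^{-1}\}$. Twisting by $\eps_d$ multiplies $\chi$ by $\eps_d\circ\Nm$.

The following lemma is well known.

\begin{lemma}\label{L:twist}
Let $\tau\colon I\to\SL_2(\C)$ have open kernel. If $a(\tau)\ne2a(\eps_d)$, then $a(\tau\otimes\eps_d)=\max\{a(\tau),2a(\eps_d)\}$.
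\end{lemma}

\begin{proof}
Let $b(\tau)\ge-1$ be the last upper ramification break of $\tau$, with $b=-1$ for the trivial representation. A nontrivial finite subgroup of $\SL_2(\C)$ fixes no nonzero vector, so
\[
a(\tau)=\int_{-1}^\infty\codim\,(\C^2)^{I^u}\,du=2(1+b(\tau)).
\]
The same holds for $\tau\otimes\eps_d$, while $a(\eps_d)=1+b(\eps_d)$. The breaks $b(\tau)$ and $b(\eps_d)$ differ by hypothesis. Beyond the smaller one, one of the two factors is trivial, so $b(\tau\otimes\eps_d)$ is the larger one.
\end{proof}

\subsection{Unit groups}

Let $p\in\{2,3\}$ and $K=\Q_p(\sqrt m)$, with $m$ as in the lemma below. Put
\[
U_K=\calO_K^\times/\Z_p^\times\ \supseteq\ U_n=\Z_p[p^n\sqrt m]^\times/\Z_p^\times\qquad(n\ge0).
\]

\begin{lemma}\label{L:units}
We have $U_1\simeq\Z_p$, topologically generated by $1+x\sqrt m$ for any $x\in p\Z_p^\times$. For $n\ge1$, the subgroup $U_n$ has index $p^{n-1}$ in $U_1$. The group $U_K$ and the image in it of $1+\fp^f$, for $f\ge1$, are as follows, where the class of $\sqrt m$ has order $2$.
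\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l|l}
p&m&U_K&\text{image of }1+\fp^f\\ \hline
3&-1&\mu_8/\{\pm1\}\times U_1&U_f\\
3&3&U_0\simeq\Z_3&U_{\lfloor f/2\rfloor}\\
3&-3&U_0=\mu_3\times U_1&U_{\lfloor f/2\rfloor}\\
2&5&\mu_3\times\langle\sqrt m\rangle\times U_1&U_{f-1}\\
2&-1,-5&\langle\sqrt m\rangle\times U_1&U_{\lfloor f/2\rfloor}
\end{array}
\]
\end{lemma}

\begin{proof}
Write $[x]$ for the class of $1+x\sqrt m$. For $n\ge1$, and for $n=0$ if $m=\pm3$, each element of $U_n$ is $[x]$ for a unique $x\in p^n\Z_p$. We have
\[
[x][y]=\Bigl[\frac{x+y}{1+mxy}\Bigr],\qquad [x]^2=\Bigl[\frac{2x}{1+mx^2}\Bigr],\qquad [x]^3=\Bigl[\frac{3x+mx^3}{1+3mx^2}\Bigr].
\]
So $U_n/U_{n+1}$ has order $p$ for these $n$, and on $U_1$ the $p$-th power map raises $v_p(x)$ by exactly one. This proves the first two assertions.

If $m=3$, then $[1]^3=[3/5]$ generates $U_1$. If $m=-3$, then $[1]^3=[0]$. If $p=2$, then $x+y\sqrt m$ with $x,y\in\Z_2$ is a unit if and only if exactly one of $x,y$ is odd, so $U_0=\langle\sqrt m\rangle\times U_1$. Finally, $\Z_p^\times(1+\fp^f)$ is the unit group of the order $\Z_p+\fp^f$, which equals $\Z_p[p^n\sqrt m]$ for the index $n$ in the last column. For ramified $K$ we have $U_K=U_0$, and for unramified $K$ we split off the Teichm\"uller representatives.
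\end{proof}

\subsection{Notation}\label{S:notation}

As a type, $\eps_d$ means $\eps_d\oplus\eps_d$. The type $\tst{p}$ has trivial inertia action and $N\ne0$.

We write $\tps{p}{1,f,r}$ for $\tau(\Q_p,\chi)$ and $\tsc{p}{d,f,r}$ for $\tau(\Q_p(\sqrt d),\chi)$, where $\chi$ has conductor exponent $f$ and order $r$. The letter $u$ stands for a nonsquare unit. The proofs will show that these data determine $\chi^{\pm1}$, except in four cases. There the choices of \cite{DFV} are as follows, with $\xi=(1+\sqrt{-3})/2$ and $i,\zeta_3\in\C$:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{ll}
\tsc{3}{-3,4,6}_j\colon & \chi(-\xi)=\zeta_3^j,\quad \chi(\xi-3)=-\zeta_3^{j-1};\\
\tps{2}{1,4,4}\colon & \chi(-1)=1;\\
\tsc{2}{5,4,4}\colon & \chi(\sqrt5)=1;\\
\tsc{2}{-4,6,4}\colon & \chi(\sqrt{-1})=\chi(2\sqrt{-1}-1)=i.
\end{array}
\]
Lastly, $\tex{1}$ and $\tex{2}$ are by definition \cite[\S7.1]{DFV} the types over $\Q_2$ of
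\[
E_1\colon y^2=x^3-3x-1\qquad\text{and}\qquad E_2\colon y^2=x^3+3x+2 .
\]

\section{Background on elliptic curves}\label{S:curves}

\subsection{Inertial types}\label{S:facts}

We use three standard facts.
\begin{enumerate}[(F1)]
\item We have $v_p(N_E)=a(\tau_E)$, and the quadratic twist of $E$ by $d$ has type $\tau_E\otimes\eps_d$ \cite{Rohrlich}. So it suffices to realize one type in each twist class.
\item If $j(E)\notin\Z_p$, then $E$ is the twist of a Tate curve by some $\psi_d$, and $\tau_E=\tst{p}\otimes\eps_d$. If $\eps_d=1$, the reduction is multiplicative and $a(\tau_E)=1$. Otherwise it is additive and $a(\tau_E)=2a(\eps_d)$. See \cite[\S15, \S18]{Rohrlich}.
\item If $j(E)\in\Z_p$, the reduction is potentially good, $N=0$, and $\Phi=\tau_E(I)$ is a finite subgroup of $\SL_2(\C)$ with traces in $\Z$. The kernel of $\tau_E$ is the kernel of $I$ acting on $T_\ell E$ for any prime $\ell\ne p$, and on $E[n]$ for any $n\ge3$ prime to $p$. It cuts out the least extension of $\Q_p\un$ giving good reduction, so $e=\#\Phi$. See \cite[\S2]{ST}.
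\end{enumerate}

\subsection{Potentially good reduction}

\begin{lemma}\label{L:kernel}
Suppose that $E$ has potentially good reduction.
\begin{enumerate}[\upshape(a)]
\item The type $\tau_E$ is determined by its kernel.
\item Either $\Phi$ is cyclic of order $1,2,3,4$ or $6$; or $p=3$ and $\Phi\simeq C_3\rtimes C_4$; or $p=2$ and $\Phi\simeq Q_8$ or $\SL_2(\F_3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element of $\SL_2(\C)$ of finite order and integral trace has order $1,2,3,4$ or $6$, and its trace is then $2,-2,-1,0$ or $1$ respectively. So the kernel of $\tau_E$ determines its character, giving (a). The groups in (b) are the finite subgroups of $\SL_2(\C)$ in which only these orders occur. Wild inertia maps to a normal $p$-subgroup of $\Phi$ with cyclic quotient, which determines $p$ in the nonabelian cases.
\end{proof}

\section{Inertial types: uniform cases}\label{S:uniform}

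The potentially multiplicative rows of Table~\ref{T:main} are given by (F2), and are realized by a Tate curve and its twists. From now on $E$ has potentially good reduction.

\subsection{Cyclic inertia}

\begin{proposition}\label{P:cyclic}
Suppose that $\Phi$ is cyclic.
\begin{enumerate}[\upshape(a)]
\item If $e\le2$, then $\tau_E=\eps_d$ for some $d$.
\item If $e\ge3$ and $p\nmid e$, then $\tau_E=\tps{p}{1,1,e}$ if $e\mid p-1$, and $\tau_E=\tsc{p}{u,1,e}$ if $e\mid p+1$.
\item If $p=e=3$, then $\tau_E=\tps{3}{1,2,3}$ or $\tsc{3}{-1,2,3}$.
\item If $p=2$ and $e=4$, then $\tau_E=\tps{2}{1,4,4}\otimes\eps_d$ or $\tsc{2}{5,4,4}\otimes\eps_d$, with $d=1,-4$.
\item If $e=6$, then $\tau_E$ is the twist, by a unique $\eps_d\ne1$, of the type of a curve with $e=3$.
\end{enumerate}
The types in each part are inequivalent, and have the conductors given in Table~\textup{\ref{T:main}}.
\end{proposition}

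\begin{proof}
Write $\tau_E=\chi\oplus\chi^{-1}$, with $\chi$ a character of $I$ of order $e$. Since $\tau_E$ extends to $W=I\rtimes\Z$, conjugation by Frobenius fixes or inverts $\chi$. If it fixes $\chi$, then $\chi$ extends to $W$, and is a character of $\Z_p^\times$. Otherwise $\chi$ extends to $W_K$, where $K$ is the unramified quadratic extension. Being inverted by conjugation, it is then trivial on $\Nm\calO_K^\times=\Z_p^\times$. So $\tau_E=\tau(\Q_p,\chi)$ or $\tau(K,\chi)$, and $\tau_E$ determines which case holds.

(a), (e). If $e\le2$ then $\chi$ is fixed by Frobenius, so $\chi=\eps_d$. If $e=6$ then likewise $\chi^3=\eps_d$, and $\chi\eps_d$ has order $3$.

(b). Here $\chi$ is a character of $\F_p^\times$ or of $\F_{p^2}^\times/\F_p^\times$, cyclic groups of orders $p-1$ and $p+1$. Exactly one of these orders is divisible by $e$, and then $\chi$ is unique up to inversion because $\varphi(e)=2$.

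(c). By Lemma~\ref{L:units}, each of $\Z_3^\times$ and $U_K$ is the product of a finite $2$-group and $\Z_3$. So each has one cubic character up to inversion, and it has conductor exponent $2$.

(d). We have $\Z_2^\times=\langle-1\rangle\times(1+4\Z_2)$ and $U_K=\mu_3\times\langle\sqrt5\rangle\times U_1$, where the last factors are isomorphic to $\Z_2$. So each group has two characters of order $4$ up to inversion, both of conductor exponent $4$. They are distinguished by their value at $-1$, respectively $\sqrt5$. Twisting by $\eps_{-4}$ exchanges them, as $\eps_{-4}(-1)=\eps_{-4}(\Nm\sqrt5)=-1$.

The conductors follow from \eqref{E:cond}, and from Lemma~\ref{L:twist} when $e=6$ and $p\le3$.
\end{proof}

\subsection{Explicit realization}

A curve with good reduction and its twists give (a). For $p\ne3$, the curve $y^2+py=x^3$ has discriminant $-27p^4$ and good reduction over $\Q_p(\sqrt[3]p)$. For $p\ne2$, the curve $y^2=x^3+px$ has discriminant $-64p^3$ and good reduction over $\Q_p(\sqrt[4]p)$. Good reduction requires the valuation of the discriminant to be divisible by $12$, so these curves have $e=3$ and $e=4$. With their twists they give (b). Parts (c) and (d) are realized in sections \ref{S:real3} and \ref{S:real2}, and (e) then follows by twisting.

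\section{Inertial types for \texorpdfstring{$p=3$}{p=3}}\label{S:three}

\subsection{Result}

\begin{proposition}\label{P:12}
If $p=3$ and $e=12$, then $\tau_E$ is exactly one of the types $\tsc{3}{\pm3,2,6}$, of conductor $3^3$, and $\tsc{3}{-3,4,6}_j$, of conductor $3^5$.
\end{proposition}

\begin{proof}
The group $\Phi\simeq C_3\rtimes C_4$ acts faithfully on $T_2E$. So the kernel of $\Phi\to\Aut E[2]\simeq S_3$ is a normal $2$-subgroup of $\Phi$, and has order at most $2$. Hence $M=\Q_3(E[2])$ is a totally ramified $S_3$-extension. Its quadratic subfield is $K=\Q_3(\sqrt m)$ with $m=\pm3$. The type determines $K$, because $W_K$ is the centralizer of the subgroup of order $3$ in $I/\ker\tau_E$.

The extension $M/K$ is cut out by a cubic character $\theta$ of $K^\times$ that is inverted by conjugation. So $\theta$ is trivial on norms, and hence on $\Q_3^\times$. As $\tau_E(I_K)$ is cyclic of order $6$, we have $\tau_E=\Ind_{I_K}^I(\lambda\theta)$, where $\lambda$ is the unique quadratic character of $I_K$. On $\calO_K^\times$, the character $\lambda$ is the Legendre symbol of the residue field, so it restricts to $\eps_m$ on $\Z_3^\times$. Thus $\tau_E=\tau(K,\lambda\theta)$, with $\theta$ a cubic character of $U_K=U_0$.

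Now apply Lemma~\ref{L:units}. For each $m$ there is one pair $\theta^{\pm1}$ trivial on $U_1$. It has conductor exponent $2$ and gives $\tsc{3}{m,2,6}$. For $m=3$ there is no other pair. For $m=-3$ there are three others, trivial on $U_2$ and so of conductor exponent $4$. They are represented by $\theta(1-3\sqrt{-3})=\zeta_3^{-1}$ and $\theta(-\xi)=\zeta_3^j$. Since $\xi-3=\frac12(-\xi)(1-3\sqrt{-3})$ and $\lambda(2)=-1$, they give $\tsc{3}{-3,4,6}_j$. The conductors follow from \eqref{E:cond}.
\end{proof}

\subsection{Explicit realization}\label{S:real3}

Let $\theta$ be any of the cubic characters in the proofs of Propositions \ref{P:cyclic}(c) and \ref{P:12}, and let $K$ be its field. Extend $\theta$ to $K^\times$ by $\theta(3)=1$ if $K$ is unramified, and by $\theta(\sqrt m)=1$ otherwise. If $K\ne\Q_3$, then $\theta$ is trivial on $\Q_3^\times$, hence inverted by conjugation. So $\theta$ cuts out a Galois extension $M/\Q_3$ with group $C_3$ or $S_3$. It is the splitting field of an irreducible cubic $g$.

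The curve $E\colon y^2=g(x)$ has $\Q_3(E[2])=M$. It has no rational point of order $2$, so it is not a twist of a Tate curve, and its reduction is potentially good. If $K$ is ramified, then $\Phi$ maps onto $S_3$. So $e=12$, and $\tau_E=\tau(K,\lambda\theta)$ by the proof above. Otherwise $\Phi$ maps onto $C_3$, so $e=3$ or $6$. After a quadratic twist, which does not change $M$, we have $e=3$, and then $\tau_E=\tau(K,\theta)$.

\section{Nonexceptional inertial types at \texorpdfstring{$p=2$}{p=2}}\label{S:two}

\subsection{Setup}\label{S:setup2}

Write $E\colon y^2=x^3+Ax+B$, with discriminant $\Delta=-16(4A^3+27B^2)$. Let $\rhobar\colon W\to\GL_2(\F_3)$ be the action on $E[3]$, and let $G$ be its image. The determinant of $\rhobar$ is the unramified quadratic character $\psi_{-3}$. By (F3) we may identify $\Phi$ with $\rhobar(I)\le\SL_2(\F_3)$.

The group $\PGL_2(\F_3)\simeq S_4$ permutes the four lines of $E[3]$. These correspond to the roots $x_1,\dots,x_4$ of the division polynomial $x^4+2Ax^2+4Bx-A^2/3$. Following Euler's solution of the quartic, put $z_k=(x_1+x_{k+2})^2$ for $k=0,1,2$. These are the roots of
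\[
z^3+4Az^2+\tfrac{16}3A^2z-16B^2=(z+\tfrac43A)^3+\tfrac1{27}\Delta .
\]
Let $\delta^3=\Delta$, and let $\omega$ be a primitive cube root of unity. After renumbering,
\begin{equation}\label{E:z}
z_k=-\tfrac13(4A+\omega^k\delta),\qquad z_0z_1z_2=(4B)^2 .
\end{equation}
Since $\sum x_i=0$, the field cut out by the projectivization of $\rhobar$ is
\begin{equation}\label{E:M}
M_E=\Q_2(x_1,\dots,x_4)=\Q_2(\sqrt{z_0},\sqrt{z_1},\sqrt{z_2}).
\end{equation}

Every unit of $\Z_2$ is a cube, so there are two cases.
\begin{itemize}
\item \emph{$\Delta$ is not a cube.} We may take $\delta\in\Q_2^\times\pi$ or $\Q_2^\times\pi^2$, where $\pi^3=2$. Inertia permutes the $z_k$ transitively, so $3\mid e$.
\item \emph{$\Delta$ is a cube.} We take $\delta\in\Q_2$. Then $G$ lies in the stabilizer $S\le\GL_2(\F_3)$ of the partition $\{x_1,x_2\},\{x_3,x_4\}$. This is a Sylow $2$-subgroup, so $S=\F_9^\times\rtimes\Gal(\F_9/\F_3)$. Its image in $S_4$ is dihedral of order $8$.
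\end{itemize}
In the second case, let $K$ be the fixed field of $\rhobar^{-1}(\F_9^\times)$. A generator of $\F_9^\times$ acts as a $4$-cycle. It exchanges the two pairs and has determinant $-1$, whereas the transposition of $x_1$ and $x_2$ preserves the pairs and has determinant $-1$. So $\F_9^\times$ is the kernel of the product of these two sign characters of $S$. They give the action on $\sqrt{z_0}=x_1+x_2$ and on $\sqrt{-3}$. Therefore, if $z_0\ne0$,
\begin{equation}\label{E:K}
K=\Q_2(\sqrt{-3z_0}).
\end{equation}

\subsection{Result}

\begin{proposition}\label{P:8}
If $p=2$ and $e=8$, then $\tau_E$ lies in the twist class of exactly one of
\[
\tsc{2}{-4,3,4},\qquad\tsc{2}{-20,3,4},\qquad\tsc{2}{-4,6,4}.
\]
Each class has two members, $\tau$ and $\tau\otimes\eps_8$. Their conductor exponents are $5$ and $6$ in the first two classes, and both are $8$ in the third.
\end{proposition}

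\begin{proof}
As $3\nmid e$, we have $G\le S$. Since $\Phi=Q_8=S\cap\SL_2(\F_3)$ and $\det\rhobar\ne1$, in fact $G=S$. The field $K=\Q_2(\sqrt m)$ is ramified because $\Phi$ is nonabelian. The type determines $K$: the group $W$ acts by conjugation on $I/\ker\tau_E$ through the dihedral group $S/\{\pm1\}$, and $W_K$ is the preimage of its unique cyclic subgroup of order $4$.

The restriction of $\rhobar$ to $W_K$ is a character $\chi\colon K^\times\to\F_9^\times$, with conjugate $\chi^3$, and $\rhobar\otimes\F_9=\Ind_{W_K}^W\chi$. We compute $\det\rhobar=\psi_{-3}$ in two ways. On $W_K$ it is $\chi\cdot\chi^3$. On $W$ it is $\psi_m\cdot\chi|_{\Q_2^\times}$, by the transfer formula for the determinant of an induced representation. Identifying $\F_9^\times$ with $\mu_8\subset\C^\times$, we obtain
\begin{equation}\label{E:chi}
\chi(x)^4=(-1)^{v_K(x)},\qquad\chi(\Q_2^\times)\subseteq\{\pm1\},\qquad\chi|_{\Z_2^\times}=\eps_m .
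\end{equation}
The two-dimensional faithful representation of $Q_8$ is induced from either faithful character of its subgroup $\rhobar(I_K)=\mu_4$. So $\tau_E=\tau(K,\chi)$.

If $m\in\{\pm2,\pm10\}$, then $\sqrt m$ is a uniformizer with $\chi(\sqrt m)^4=\chi(m)^2=1$, contrary to \eqref{E:chi}. So we may take $m=-1$ or $-5$, and $\eps_m=\eps_{-4}$. Then $\chi(\sqrt m)^2=\eps_{-4}(m)=-1$. Replacing $\chi$ by its conjugate if necessary, assume that $\chi(\sqrt m)=i$. The element $w=2\sqrt m-1\in1+\fp^3$ generates $U_1$. So by Lemma~\ref{L:units}, the type is determined by $m$ and $\chi(w)\in\mu_4$, and distinct choices give distinct types.

Suppose that $m=-5$, and consider the identity
\[
(1+\sqrt{-5})^2=2\sqrt{-5}\cdot\bigl(1+\tfrac25\sqrt{-5}\bigr).
\]
By \eqref{E:chi}, $\chi$ has value $\pm i$ on the left side, which is the square of a uniformizer. It also has value $\pm i$ on $2\sqrt{-5}$. So $\chi^2$ is trivial on the last factor, which generates $U_1$, and $\chi(w)=\pm1$. This leaves two types for $m=-5$ and four for $m=-1$.

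For the conductor, note that $\chi$ is nontrivial on $-1\in1+\fp^2$. It is trivial on $1+4\Z_2$, the kernel of the surjection $1+\fp^3\to U_1$. Thus $\chi|_{1+\fp^3}$ is a character of $U_1$, of the same order as $\chi(w)$. By Lemma~\ref{L:units}, $a(\chi)=3,4,6$ according as this order is $1,2,4$. By \eqref{E:cond}, $a(\tau_E)=5,6,8$ respectively.

Finally, $\eps_{-4}\circ\Nm$ is trivial on $\calO_K^\times$, while $\eps_8(\Nm w)=\eps_8(1-4m)=-1$ and $\eps_8(\Nm\sqrt{-1})=1$. So $\eps_{-4}$ fixes each type. The twist by $\eps_8$ exchanges the values $\chi(w)=\pm1$, and for $m=-1$ it also exchanges $\chi(w)=\pm i$.
\end{proof}

\subsection{Explicit realization}\label{S:real2}

Five twist classes remain to be realized: two with $e=4$ and three with $e=8$. Take a curve with $j(E)=1728s^3$, where $s\in\Z$ and $s\ne0,1$. Its reduction is potentially good. Since $j(E)=-1728(4A)^3/\Delta$, we may take $\delta=-4A/s$. Then \eqref{E:z} says that $z_k=c(s-\omega^k)$ for some $c\in\Q_2^\times$, and that $z_0z_1z_2$ is a square. Hence
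\[
z_0\equiv s^2+s+1\pmod{\Q_2^{\times2}},\qquad z_1\equiv(s-1)(s-\omega^2)\pmod{\Q_2(\omega)^{\times2}}.
\]
As $s-\omega^2$ is a unit, $v(z_0)$ is even and $v(z_1)\equiv v(s-1)\pmod2$. Using \eqref{E:K} we find:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccc}
s&3&-1&2&-2&9\\ \hline
-3(s^2+s+1)&-39&-3&-21&-9&-273\\
K&\Q_2&\Q_2(\sqrt5)&\Q_2(\sqrt{-5})&\Q_2(\sqrt{-1})&\Q_2(\sqrt{-1})\\
v(z_1)&\text{odd}&\text{odd}&\text{even}&\text{even}&\text{odd}
\end{array}
\]

For $s=3$ and $s=-1$, the field $K$ is unramified, so $\Phi\le\F_9^\times\cap\SL_2(\F_3)=\mu_4$. The field $M_E$ is ramified because $v(z_1)$ is odd, so $\Phi\not\le\{\pm1\}$ and $e=4$. Frobenius centralizes $\Phi$ for $s=3$ and inverts it for $s=-1$. This gives both classes in Proposition~\ref{P:cyclic}(d).

For the other three values, $z_0$ is not a square in $\Q_2\un$. Neither is $z_1$ or $z_2$, because they are conjugate under Frobenius and $z_0z_1z_2$ is a square. So $M_E\Q_2\un$ has degree $4$ over $\Q_2\un$, and $e=8$. The value $s=2$ gives the class with $m=-5$. The field $M_E\Q_2\un$ is the fixed field of $\tau_E^{-1}(\{\pm1\})$, so it depends only on the twist class. By Kummer theory it differs for $s=-2$, where all $v(z_k)$ are even, and for $s=9$, where $v(z_1)$ is odd. So these two values give the two classes with $m=-1$.

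\section{Exceptional inertial types}\label{S:exc}

\subsection{Setup}

Let $F=\Q_2(\pi)$ with $\pi^3=2$. For $x,y\in F^\times$, write $x\sim y$ if $x/y\in\Q_2^\times F^{\times2}$.

\begin{lemma}\label{L:binomial}
Let $z=\alpha+\beta\pi^r\ne0$, with $\alpha,\beta\in\Q_2$ and $r\in\{1,2\}$. Then $z\sim1$, $z\sim1+\pi$, or $z\sim1+\pi^2$.
\end{lemma}

\begin{proof}
We have $\pi=2/\pi^2\sim1$. Dividing $z$ by its term of smaller valuation, we may therefore assume that $z=1+t\pi$ or $z=1+t\pi^2$, with $t\in\Z_2$.

By Hensel's lemma $1+4\pi\calO_F$ consists of squares, and together with $5$ it generates $1+4\calO_F$. So the class of a unit depends only on its residue modulo $4$, and we may assume that $t\in\{0,\pm1,2\}$. Modulo $4$ we have
\begin{align*}
(1+\pi+\pi^2)^2&\equiv1-\pi^2=(1+\pi)(1-\pi),\\
(1+\pi)^2&\equiv(1+2\pi)(1+\pi^2),\\
(1+\pi^2)^2&\equiv(1+2\pi)(1+2\pi^2).
\end{align*}
Hence $1-\pi^2\sim1$, and $1-\pi\sim1+\pi$, and $1+2\pi^2\sim1+2\pi\sim1+\pi^2$.
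\end{proof}

\begin{lemma}\label{L:E12}
The curves $E_1$ and $E_2$ over $\Q_2$ have $e=24$, and conductors $2^3$ and $2^7$.
\end{lemma}

\begin{proof}
Their $j$-invariants $2304$ and $864$ are integral, and their discriminants are $2^43^4$ and $-2^73^3$. Translating coordinates gives the models
\[
y^2+2y=x^3-3x^2\qquad\text{and}\qquad y^2=x^3+3x^2+6x+6,
\]
each with a cusp at the origin modulo $2$. Apply Tate's algorithm \cite[IV.9.4]{Silverman}. The first model has $a_6=0$ and $b_8=-12$, so it has Kodaira type III and conductor exponent $v(\Delta)-1=3$. The second has $4\nmid a_6$, so it has type II and conductor exponent $v(\Delta)=7$.

A type $\chi\oplus\chi^{-1}$ has even conductor exponent, so $\Phi$ is not cyclic for either curve. Neither discriminant is a cube, so $3\mid e$. By Lemma~\ref{L:kernel}(b), $e=24$.
\end{proof}

\subsection{Result}

\begin{theorem}\label{T:24}
If $p=2$ and $e=24$, then $\tau_E$ is exceptional, and is exactly one of the eight twists of $\tex{1}$ and $\tex{2}$. These have the conductors given in Table~\textup{\ref{T:main}}.
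\end{theorem}

\begin{proof}
Here $\Phi=\SL_2(\F_3)$ and $G=\GL_2(\F_3)$, so $\Gal(M_E/\Q_2)\simeq S_4$ and $\Delta$ is not a cube. By \eqref{E:z}, $z_0\in F$ is a binomial as in Lemma~\ref{L:binomial}, with conjugates $z_1,z_2$ and square norm. By \eqref{E:M}, $M_E$ is the normal closure of $F(\sqrt{z_0})$.

Suppose that $z_0=qy^2z'$, with $q\in\Q_2^\times$ and $y,z'\in F^\times$, and that $z'$ also has square norm. Taking norms shows that $q^3$, and so $q$, is a square. Therefore $M_E$ depends only on the class of $z_0$ under $\sim$. This class is not that of $1$, since otherwise $M_E=F(\omega)$ would have degree $6$. By Lemma~\ref{L:binomial}, there are at most two possible fields $M_E$.

Now let $E'$ be another curve with $e=24$, and suppose that $M_E=M_{E'}$. The two projective representations are surjections onto $\PGL_2(\F_3)\simeq S_4$ with the same kernel. They are conjugate, because every automorphism of $S_4$ is inner. The centre of $\GL_2(\F_3)$ is $\{\pm1\}$, so $E[3]\simeq E'[3]\otimes\psi_d$ for some $d$. By (F3) and Lemma~\ref{L:kernel}(a), $\tau_E=\tau_{E'}\otimes\eps_d$. So there are at most two twist classes with $e=24$.

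By Lemmas \ref{L:E12} and \ref{L:twist}, the twists of $\tex{1}$ by $1,\eps_{-4},\eps_8,\eps_{-8}$ have conductor exponents $3,4,6,6$, and those of $\tex{2}$ all have conductor exponent $7$. These two classes are thus different, and there are no others.

Finally, $\SL_2(\F_3)$ has no subgroup of index $2$. If $\tau_E\otimes\eps_d\simeq\tau_E$, then $\eps_d$ factors through $\Phi$ and so is trivial. Hence each class has four members. For the same reason $\rho_E$ stays irreducible on every subgroup of index $2$ in $W$. So it is not induced from such a subgroup, which means that it is exceptional.
\end{proof}

By Lemma~\ref{L:kernel}(b), fact (F2), Propositions \ref{P:cyclic}, \ref{P:12} and \ref{P:8}, and Theorem~\ref{T:24} cover every elliptic curve over $\Q_p$. Every twist class has been realized, so the Main Theorem is proved.

\end{document}
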